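\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\sigma_{total}}
\newcommand{\se}{\sigma_{elastic}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\db}{d^2{\bf b}}

\begin{document}

\title{How far is asymptotia from LHC?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the exact high energy limit of the mini-jet model with infrared soft gluon resummation. The total cross-section does not follow the accepted $(\ln s)^{1/p}$ law. It rises at most as $(\ln s/\ln\ln s)^{1/p}$, with a coefficient obtained in closed form, and stops rising if the soft gluon scale grows too fast. For a much wider class of eikonal models we prove sharp bounds on the ratio of the elastic to the total cross-section at finite energy. If each collision costs at least one pion mass, this ratio stays below $0.49$ up to $\sqrt s=10^{14}$ GeV.
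\end{abstract}

\section{Introduction}

At $\sqrt s=13$ TeV, TOTEM has measured $\st=110.6\pm3.4$ mb and $R_{el}=\se/\st=0.281\pm0.009$~\cite{totem}, still far from the black disk value $1/2$. This supports the conclusion of Pancheri, Fagundes, Grau, Pacetti and Srivastava~\cite{hunt} that LHC is not in the asymptotic region. Their argument had two parts. One was the law $\st\sim(\epsilon\ln s)^{1/p}$ of the mini-jet model with soft gluon resummation, in which the data favour $p=2/3$ while Froissart saturation was associated with $p=1/2$. The other was a compilation of data on $R_{el}$.

Here we improve on both parts. First, we obtain the exact asymptotic law of the model, which differs from the one above, and find which infrared couplings give a $\ln^2s$ rise. Second, we prove inequalities which limit how soon the black disk can be reached. As in Ref.~\cite{hunt}, the amplitude is taken to be purely imaginary and of eikonal form. The results hold within this framework and are not theorems of QCD. No new fit is performed.

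\section{The total cross-section: exact rise and loss of saturation}

The $(\ln s)^{1/p}$ law was obtained by Grau, Godbole, Pancheri and Srivastava~\cite{grau09}. They noticed a logarithm in the large-$b$ behaviour of the soft gluon function, but froze it at $b=1/\Lambda$, and left aside the energy dependence of the soft gluon scale. The law has been used in that form in later work~\cite{edge15,review,pacetti}. We keep both effects and show that each one changes the leading term.

\subsection{The mini-jet eikonal and the soft gluon scale}

We use units in which the QCD scale is $\Lambda=1$. With $\chi=\bar n/2$, where $\bar n$ is the average number of collisions, the model is~\cite{hunt,grau99,edge15}
\begin{gather}
\st=2\int\db\,[1-e^{-\chi}],\qquad \se=\int\db\,[1-e^{-\chi}]^2,\label{eq:xs}\\
\chi=\chi_{soft}+Ce^{-h(b)},\qquad C=\frac{\sigma_{jet}}{2Z},\qquad Z=\int\db\,e^{-h(b)},\label{eq:chi}\\
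h(b)=\kappa\int_0^q\frac{dk}{k}\,w(k)\,[1-J_0(kb)],\qquad w(k)=a(k)\ln\frac{2q}{k}.\label{eq:h}
\end{gather}
Here $q=q_{max}(s)$ and $\kappa=64/(33-2N_f)$. The coupling, with its constant factor absorbed in $\kappa$, is
\begin{equation}
a(k)=\frac{p}{\ln(1+pk^{2p})},\qquad 0<p<1 .\label{eq:a}
\end{equation}
We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ stays between two positive constants. Define
\begin{equation}
L=\ln\sigma_{jet},\qquad \ell=\ln 2q,\qquad M=\frac{\kappa}{2}\,\ell\ln\ell .
\end{equation}
We assume that $L\simeq\epsilon\ln s$ with $\epsilon>0$, that $q\ge2$, and that $\chi_{soft}\ge0$ has an integral bounded in $s$. These are the conditions under which the model is used, with $\epsilon\approx0.3$--$0.4$ and $q$ of order $10$. The functions $1-e^{-\chi}$ and $e^{-\chi}-e^{-2\chi}$ have slopes of modulus at most one. Dropping $\chi_{soft}$ therefore changes $\st$ and $\st-2\se$ by $O(1)$ only.

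The scale $q$ is an average over the summed valence quark density $f$~\cite{acta,edge15}:
\begin{equation}
q=\frac{\sqrt s}{4}\,
\frac{\int\frac{dx_1dx_2}{x_1x_2}f(x_1)f(x_2)\sqrt{x_1x_2}\,(1-z)^2}
{\int\frac{dx_1dx_2}{x_1x_2}f(x_1)f(x_2)\,(1-z)},
\qquad z=\frac{4p_{tmin}^2}{sx_1x_2}\le1 .
\end{equation}
Let $f(x)=x^{-\lambda}\phi(x)$, with $\lambda>0$, $\phi\ge0$ bounded and $\phi(x)\to\phi_0>0$ as $x\to0$. With $T=\ln(s/4p_{tmin}^2)$ and $z=e^{-v}$ one has $q=p_{tmin}I_{\lambda-1/2,2}/(2I_{\lambda,1})$, where
\[
I_{\mu,n}=\int_0^Tdv\,e^{-\mu v}(1-e^{-v})^n\,\Phi(T-v),\qquad
\Phi(y)=\int_0^ydt\,\phi(e^{-t})\phi(e^{t-y}).
\]
The ratio $\Phi(y)/y$ is bounded and tends to $\phi_0^2$. By dominated convergence, $I_{\mu,n}\asymp T$, $T^2$ or $e^{|\mu|T}$ for $\mu>0$, $\mu=0$ or $\mu<0$ respectively. Hence
\begin{equation}
q\asymp1\quad(\lambda>\tfrac12),\qquad
q\asymp\ln s\quad(\lambda=\tfrac12),\qquad
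q\asymp\frac{s^{1/2-\lambda}}{\ln s}\quad(\lambda<\tfrac12).\label{eq:q}
\end{equation}
The Regge value for valence quarks, $\lambda=1/2$, is the borderline case. We thus need estimates of $h$ which are uniform in $q$.

\subsection{Soft $k_t$ resummation at large impact parameter}

For $b\ge1$ and $q\ge2$ we shall show that
\begin{equation}
h(b)=\kappa c_p\,b^{2p}(\ell+\ln b+d_p)+M+O\big((\ell+\ln b)(1+\ln b)\big),\label{eq:hlarge}
\end{equation}
where
\begin{equation}
c_p=\int_0^\infty dx\,\frac{1-J_0(x)}{x^{1+2p}}=\frac{\Gamma(1-p)}{2^{2p+1}\,p\,\Gamma(1+p)},\qquad
d_p=\frac12\frac{d\ln c_p}{dp}.
\end{equation}
The constants implied by $O(\cdot)$ do not depend on $b$ or $q$. Terms of this form appear in the piecewise approximation of Refs.~\cite{grau99,grau09}, and $M$ is the perturbative Sudakov exponent~\cite{pp}. What we add is the exact coefficient and the uniform remainder. At $p=2/3$ one has $c_p=0.883$, whereas Eq.~(25) of Ref.~\cite{grau09} has $1/[16(1-p)]=0.188$ in its place.

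We use the standard bounds $0\le1-J_0(x)\le\min(2,x^2/4)$ and $|J_0(x)|\le x^{-1/2}$. Write $a=k^{-2p}+\tilde a$ and, correspondingly, $h=\kappa(h_1+h_2)$. From $2x/(2+x)\le\ln(1+x)\le x$ it follows that $0\le\tilde a\le p/2$.

In $h_1$ we extend the integral to infinity, at a cost $O(q^{-2p})$, and set $x=kb$. This gives
\begin{equation}
h_1=c_p\,b^{2p}(\ell+\ln b+d_p)+O(1).\label{eq:h1}
\end{equation}
In $h_2$, the region $k<2$ contributes at most
\[
\frac p2\int_0^2\frac{dk}{k}\,\ln\frac{2q}{k}\,\min(2,k^2b^2/4),
\]
which is $O((\ell+\ln b)(1+\ln b))$ for $b\ge1$ and $O(\ell)$ for $b\le1$. For $k=e^t\ge2$ one has $\tilde a=1/(2t)+O(t^{-2})$, so that
\begin{equation}
\kappa\int_2^q\frac{dk}{k}\,\tilde a\ln\frac{2q}{k}=M+O(\ell),\qquad
\int_2^q\frac{dk}{k}\,\tilde a\ln\frac{2q}{k}\,|J_0(kb)|=O(\ell\,b^{-1/2}).\label{eq:uv}
\end{equation}
This proves Eq.~(\ref{eq:hlarge}).

The same estimates control small $b$. For any fixed $b_0>0$,
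\begin{equation}
h\le M+O(\ell)\quad(b\le1),\qquad \kappa h_2\ge M-O(\ell)\quad(b\ge b_0).\label{eq:hsmall}
\end{equation}
The second inequality is immediate from Eq.~(\ref{eq:uv}). For the first, note that $J_0(kb)>0$ for $k<2/b$, while the $J_0$ term integrated over $k>2/b$ is $O(\ell)$.

Finally, $h$ has a lower bound which does not depend on $q$:
\begin{equation}
h(b)\ge\kappa\ln2\int_0^2dk\,\frac{1-J_0(kb)}{k^{1+2p}}\ge{\rm const}\times b^{2p}\qquad(b\ge1).\label{eq:dom}
\end{equation}
Thus $Z=O(1)$. For $b\le1/q$, the bound $1-J_0\le k^2b^2/4$ gives $h=O(1)$, so $Z\ge{\rm const}/q^2$. It follows that
\begin{equation}
\ln C=L+O(\ell).\label{eq:C}
\end{equation}

\subsection{The asymptotic law}

There are two regimes, separated by $M=L$.

\emph{If $\limsup M/L<1$, then, with $\Lambda$ restored,}
\begin{equation}
\st\simeq\frac{2\pi}{\Lambda^2}\left[\frac{L-M}{\kappa c_p\left(\ell+\frac{1}{2p}\ln L\right)}\right]^{1/p}.\label{eq:main}
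\end{equation}
\emph{If $\liminf M/L>1$, the mini-jet contribution to $\st$ tends to zero.}

In the first case, call $r_0^{2p}$ the square bracket. We have $L-M\asymp L$ and $\ell=o(L)$. Hence $r_0\to\infty$ and $\ell+\ln r_0\simeq\ell+(\ln L)/2p$. Fix $0<\eta<1$. For $b\le(1-\eta)r_0$, Eqs.~(\ref{eq:hlarge}), (\ref{eq:hsmall}) and (\ref{eq:C}) give
\[
\ln C-h\ge[1-(1-\eta)^{2p}](L-M)-o(L)\to\infty ,
\]
so this disk becomes uniformly black. For $b=tr_0$ with $t\ge1+\eta$, Eq.~(\ref{eq:hlarge}) gives $h-M\ge t^{2p}(L-M)[1-o(1)]$, uniformly in $t$. Then $Ce^{-h}\le\exp(-cLt^{2p})$ for some $c>0$, and this region contributes $o(r_0^2)$. The remaining ring has area $4\pi\eta r_0^2$. Letting $\eta\to0$ proves Eq.~(\ref{eq:main}).

In the second case $\ell=o(M)$. By Eqs.~(\ref{eq:hsmall}) and (\ref{eq:C}) there is a $\theta<1$ such that, at large $s$, $\ln C\le\theta h(b)$ for all $b\ge b_0$. In this region $Ce^{-h}\le e^{-(1-\theta)h}\to0$, and the integral tends to zero by Eq.~(\ref{eq:dom}) and dominated convergence. The disk $b<b_0$ contributes at most $2\pi b_0^2$, and $b_0$ is arbitrary. This proves the second statement.

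We now insert Eq.~(\ref{eq:q}). For $\lambda\ge1/2$,
\begin{equation}
\boxed{\ \st\simeq\frac{2\pi}{\Lambda^2}\left[\frac{2p\,\epsilon}{(1+2p\nu)\,\kappa c_p}\,\frac{\ln s}{\ln\ln s}\right]^{1/p}\ }\label{eq:law}
\end{equation}
with $\nu=0$ for $\lambda>1/2$ and $\nu=1$ for $\lambda=1/2$. For $p=2/3$, $N_f=3$ and $\nu=0$, this is $3.19\,\Lambda^{-2}(\epsilon\ln s/\ln\ln s)^{3/2}$.

For $\lambda<1/2$ one has $M/L\to\infty$, and $\st$ returns to its soft value, however large $\epsilon$ is. A turnover was seen numerically in Ref.~\cite{acta} for CTEQ densities, and was attributed there to the fast growth of $q_{max}$. The condition $M=L$ is the asymptotic threshold for this effect.

No behaviour of $q_{max}(s)$, including $M\simeq L$, gives a faster rise. Indeed, $M-O(\ell)$ is bounded below, so Eqs.~(\ref{eq:h1}), (\ref{eq:hsmall}) and (\ref{eq:C}) imply
\[
\ln C-h\le L-\kappa c_pb^{2p}(\ln b+d_p)+O(1)\qquad(b\ge1).
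\]
The estimate of the outer region then makes Eq.~(\ref{eq:law}) with $\nu=0$ an asymptotic upper bound. In particular, $\st/(\ln s)^{1/p}\to0$ \emph{for every} $q_{max}(s)$.

The corrections to Eq.~(\ref{eq:law}) decrease very slowly, but they can be summed. Let $\ell=O(\ln L)$, which covers $\lambda\ge1/2$. Define $r\simeq r_0$ by $\kappa c_pr^{2p}(\ell+\ln r+d_p)=L$. In terms of the Lambert function,
\begin{equation}
r^{2p}=\frac{2pL}{\kappa c_pW},\qquad We^W=\frac{2pL}{\kappa c_p}\,e^{2p(\ell+d_p)} .
\end{equation}
For $b=tr$ with $t\ge1/2$, Eqs.~(\ref{eq:hlarge}) and (\ref{eq:C}) become
\[
\ln C-h=L-Lt^{2p}\Big(1+\frac{2p\ln t}{W}\Big)+O(\ln^2L+\ln^2t).
\]
Take $\eta=A\ln^2L/L$, with $A$ a large constant. The region $t<1/2$ was treated above, and we obtain
\begin{equation}
Ce^{-h}\ge e^{\ln^2L}\quad(t\le1-\eta),\qquad
Ce^{-h}\le e^{-(t^{2p}-1)L/2}\quad(t\ge1+\eta).\label{eq:ring}
\end{equation}
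Only the ring $|t-1|\le\eta$ is grey. The soft correction is $O(1)=o(r^2/L)$, because $p<1$. Therefore
\begin{equation}
\st=\frac{2\pi}{\Lambda^2}\left[\frac{2pL}{\kappa c_pW}\right]^{1/p}\left[1+O\!\left(\frac{\ln^2L}{L}\right)\right].\label{eq:lambert}
\end{equation}

These formulae require $\st\gg2\pi/\Lambda^2$. For $\Lambda=100$ MeV, as in Ref.~\cite{acta}, this scale is $245$ mb, more than twice the cross-section at 13 TeV. Published curves obtained by integrating Eqs.~(\ref{eq:xs})--(\ref{eq:a}) numerically are not affected by our correction of the limiting law.

\subsection{The infrared coupling and the Froissart limit}

By the upper bound just proved, $p=1/2$ does not saturate the Froissart bound. We can identify all the couplings which do. Fix $q$ and replace Eq.~(\ref{eq:a}) by any non-negative, non-increasing $a(k)$ for which $h$ and $Z$ are finite. \emph{Then, for $0<p<1$,}
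\begin{equation}
\st\asymp(\ln s)^{1/p}\quad\Longleftrightarrow\quad a(k)\asymp\frac{k^{-2p}}{\ln(1/k)}\quad(k\to0).\label{eq:iff}
\end{equation}
A $\ln^2s$ rise thus occurs exactly when $a(k)\asymp1/[k\ln(1/k)]$.

To prove this, note that $w$, extended by zero beyond $q$, is non-increasing. It is therefore a positive superposition of step functions, and
\begin{equation}
h(b)=\int d\mu(K)\,E(Kb),\qquad E(x)=\int_0^x\frac{dy}{y}[1-J_0(y)],\qquad d\mu\ge0.\label{eq:steps}
\end{equation}
So $h$ is increasing, and the area $S(u)$ of the region $h\le u$ satisfies $S(h(b)/2)\le\pi b^2\le S(h(b))$. Also,
\[
2(1-e^{-1})\,S(\ln C)\le\st\le2S(2\ln C)+2\int\db\,e^{-h/2}+O(1),
\]
with $\ln C\simeq\epsilon\ln s$. Suppose that $\st\asymp(\ln s)^{1/p}$. The left inequality gives $S(u)=O(u^{1/p})$, hence $h\ge{\rm const}\times b^{2p}$ at large $b$. The integral on the right is then finite. The right inequality now gives $S(u)\ge{\rm const}\times u^{1/p}$, hence $h=O(b^{2p})$. Conversely, the same inequalities show that $h\asymp b^{2p}$ implies $\st\asymp(\ln s)^{1/p}$.

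It remains to show that $h\asymp b^{2p}$ is equivalent to $w\asymp k^{-2p}$. Since $1-J_0(x)\asymp\min(1,x^2)$ for all $x>0$,
\[
h(b)\asymp\int_0^q\frac{dk}{k}\,w(k)\min(1,k^2b^2).
\]
If $w\asymp k^{-2p}$, this integral is $\asymp b^{2p}$. If instead $h\asymp b^{2p}$, monotonicity shows that the integral is at least $w(1/b)/2$, so $w=O(k^{-2p})$. The regions $k<\eta/b$ and $k>1/(\eta b)$ then contribute $O\big((\eta^{2-2p}+\eta^{2p})b^{2p}\big)$. The region between them contributes at most $2\ln(1/\eta)\,w(\eta/b)$. For small fixed $\eta$ this forces $w(\eta/b)\ge{\rm const}\times b^{2p}$, which completes the proof.

\section{The elastic cross-section and the distance from the black disk}

The slow growth of $R_{el}$ has been studied through fits by Block et al.~\cite{block} and by Fagundes, Menon and Silva~\cite{fms}. The general constraint for absorptive amplitudes is the Pumplin bound $\se+\sigma_{diff}\le\st/2$~\cite{pumplin}, which allows a black disk at any energy. Recently, Li~\cite{li} obtained parameter-free relations between $R_{el}$ and the diffractive dip for eikonals of prescribed shape. We first find the rate of approach to $1/2$ in the mini-jet model. We then give bounds which hold at finite energy for whole classes of shapes.

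\subsection{The asymptotic rate}

\emph{In the model of Eqs.~(\ref{eq:xs})--(\ref{eq:a}), with $\ell=O(\ln L)$,}
\begin{equation}
\frac12-R_{el}=\frac{\ln2}{2pL}\left[1+O\!\left(\frac1{\ln L}\right)\right]\simeq\frac{\ln2}{2p\,\epsilon\ln s}.\label{eq:rate}
\end{equation}
To see this we need the slope of $h$ in the grey ring. Integration by parts gives
\[
\frac{bh'(b)}{\kappa}=w(q)[1-J_0(qb)]+\int_0^q\frac{dk}{k}\Big(a-ka'\ln\frac{2q}{k}\Big)[1-J_0(kb)].
\]
With $x=pk^{2p}$, one has $-ka'=2p^2x/[(1+x)\ln^2(1+x)]=2pk^{-2p}+O(1)$, uniformly in $k$. Thus, for $|b/r-1|\le\eta=A\ln^2L/L$,
\[
bh'=2p\kappa h_1+O(b^{2p})+O(\ln^2L)=2pL\,[1+O(1/\ln L)].
\]
Drop $\chi_{soft}$ and use $\chi$ as the integration variable in the ring, where $\db=2\pi b^2\,|d\chi|/(\chi\,bh')$. By Eq.~(\ref{eq:ring}), we may neglect the rest of the plane and extend the $\chi$ integral to $(0,\infty)$, with relative errors smaller than any power of $1/L$. Then
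\[
\st-2\se=2\int\db\,(e^{-\chi}-e^{-2\chi})
=\frac{2\pi r^2}{pL}\Big[1+O\Big(\frac1{\ln L}\Big)\Big]\int_0^\infty\frac{d\chi}{\chi}(e^{-\chi}-e^{-2\chi}).
\]
The last integral is $\ln2$, and the $O(1)$ soft correction is within the stated error because $p<1$. Division by $2\st$ gives Eq.~(\ref{eq:rate}).

The edge thickness $(\st-2\se)/\sqrt{\pi\st/2}$ is nearly constant in the fits of Ref.~\cite{block}, and was connected to mini-jets in Ref.~\cite{edge15}. In the model it behaves asymptotically as $2r\ln2/(pL)$, which tends to zero for $p\ge1/2$.

\subsection{A bound at every energy}

Call an integrable radial eikonal \emph{broad} if $0<\chi(b)\le\chi(0)<\infty$ and $b^{-2}\ln[\chi(0)/\chi(b)]$ is non-increasing. The last condition is equivalent to
\begin{equation}
\chi(tb)\le\chi(0)^{1-t^2}\chi(b)^{t^2}\qquad(0<t<1).\label{eq:broad}
\end{equation}
By H\"older's inequality, Eq.~(\ref{eq:broad}) is preserved by sums and positive superpositions. In the variable $b^2$, this is the known closure under mixing of distributions with decreasing failure rate average~\cite{bp}. Gaussians are broad. So are the Fourier transforms of form factors $(1+k^2/k_0^2)^{-n}$ with $n>1$, which are superpositions of Gaussians.

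\emph{The soft gluon distribution $e^{-h}/Z$ is broad for every $q$ and every non-negative, non-increasing coupling for which it is defined.} By Eq.~(\ref{eq:steps}), it suffices to show that $E(x)/x^2$ is non-increasing, that is,
\[
P(x)\equiv2E(x)-[1-J_0(x)]\ge0 .
\]
The Bessel recurrences give $(xP')'=xJ_2(x)$, and both $P$ and $xP'$ vanish at the origin. Since $J_2>0$ on $(0,4]$, we have $P\ge0$ there. For $x\ge4$, the inequality $1-J_0(y)\ge y^2/4-y^4/64$ gives $E(x)\ge E(4)\ge1$, while $1-J_0\le2$. Hence $P\ge0$ everywhere.

The full eikonal of Eq.~(\ref{eq:chi}) is therefore broad at every energy and for all parameters and parton densities. This holds whether the soft term is built from form factors~\cite{edge15} or from soft gluons~\cite{acta}. Purely absorptive eikonals made of any number of Gaussian Regge terms are also broad.

\emph{Every broad eikonal with $\chi(0)\le X$ satisfies}
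\begin{equation}
\boxed{\ R_{el}\le1-\frac{\Ein(2X)}{2\Ein(X)}\ }\qquad \Ein(X)=\int_0^X\frac{dx}{x}(1-e^{-x}).\label{eq:bound}
\end{equation}
The right hand side is the familiar value for a Gaussian eikonal with $\chi(0)=X$ (see, e.g., Ref.~\cite{li}), so the bound is sharp. The new statement is that no broad eikonal exceeds it.

For the proof, let $H=\ln(X/\chi)\ge0$, let $S(u)$ be the area of the region $H\le u$, and put $G(u)=1-\exp(-Xe^{-u})$. Then $1-e^{-\chi}=G(H)=\int_H^\infty|G'|\,du$ and $G(H)^2=\int_H^\infty2G|G'|\,du$. Integrating over ${\bf b}$ first, we obtain
\begin{equation}
R_{el}=\mathcal R_X[S]\equiv\frac{\int_0^\infty du\,S\,|G'|\,G}{\int_0^\infty du\,S\,|G'|}.
\end{equation}
Suppose that $S=g\tilde S$ with $g$ non-decreasing. Since $G$ decreases, $[g(u)-g(v)][G(u)-G(v)]\le0$. Averaging over $u$ and $v$ with weight $\tilde S|G'|$ gives Chebyshev's inequality $\langle gG\rangle\le\langle g\rangle\langle G\rangle$, that is,
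\begin{equation}
S/\tilde S\ \text{non-decreasing}\quad\Longrightarrow\quad\mathcal R_X[S]\le\mathcal R_X[\tilde S].\label{eq:comp}
\end{equation}
For a broad eikonal, $H/b^2$ is non-increasing because $X\ge\chi(0)$. So $H(b)\le u$ implies $H(\tau b)\le\tau^2u$ for $\tau>1$, and $S(\tau^2u)\ge\tau^2S(u)$. We may thus take $\tilde S=u$. An integration by parts gives
\[
\mathcal R_X[u]=\frac{\int_0^\infty G^2du}{2\int_0^\infty G\,du}=\frac{2\Ein(X)-\Ein(2X)}{2\Ein(X)},
\]
which proves Eq.~(\ref{eq:bound}).

Diffraction can be included in the Good--Walker form~\cite{gw}. There, $\st$ and $\se+\sigma_{diff}$ are averages over eigenchannels of the two integrals in Eq.~(\ref{eq:xs}). If each channel is broad with $\chi_i(0)\le X$, then Eq.~(\ref{eq:bound}) holds for $(\se+\sigma_{diff})/\st$. For such models this is strictly stronger than the Pumplin bound.

To express the bound in terms of energy we add one physical assumption. Each of the $\bar n(0,s)$ inelastic collisions in a central event must use at least the energy needed to produce a pion, so that $m_\pi\bar n(0,s)\le\sqrt s$. The need for energy sharing among multiple collisions has been stressed in Ref.~\cite{drescher}. Our condition is a weak form of it, since a mini-jet pair needs at least $2p_{tmin}\gg m_\pi$. We set $X=\sqrt s/2m_\pi$ and use $\Ein(X)=\ln X+\gamma+O(e^{-X})$, where $\gamma$ is Euler's constant. Up to terms $O(e^{-X})$,
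\begin{equation}
R_{el}\le\frac12-\frac{\ln2}{\ln(s/4m_\pi^2)+2\gamma}.\label{eq:energy}
\end{equation}
No model parameter appears. With $m_\pi=135$ MeV, reaching $R_{el}=0.48$ requires $\sqrt s>5\times10^6$ GeV, and reaching $0.49$ requires $\sqrt s>1.7\times10^{14}$ GeV.

\subsection{Evolution beyond LHC}

The ceiling of Eq.~(\ref{eq:energy}) lies well above present data. A tighter bound follows if one starts from a measured value at $s_1$ and restricts the later change of shape. Let $\chi(b,s)$ be largest at $b=0$, and let $S_s(u)$ be the area in which $\chi(b,s)\ge e^{-u}\chi(0,s)$. We assume that:
\begin{enumerate}
\item[(i)] $\ln\chi(b,s_1)$ is continuous and convex in $b^2$, as it is for any positive superposition of Gaussians;
\item[(ii)] $S_s(u)/S_{s_1}(u)$ is non-decreasing in $u$, so that the outer contours expand by at least the same factor as the inner ones.
\end{enumerate}
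Both hold for the form $C(s)\exp[-(b\bar\Lambda)^{2p}]$ of Ref.~\cite{hunt}, with any $\bar\Lambda(s)$. They need not hold for the two-component eikonal of Eq.~(\ref{eq:chi}).

\emph{If $1\le\chi(0,s)/\chi(0,s_1)\le2^j$, with $j$ an integer, then}
\begin{equation}
\frac{1}{1-2R_{el}(s)}\le\frac{1}{1-2R_{el}(s_1)}+j .\label{eq:double}
\end{equation}
Each doubling of the central opacity adds at most one unit to $1/(1-2R_{el})$. A Gaussian attains this rate in the limit of large opacity.

To prove it, put $2^y=\chi(0,s)/\chi(0,s_1)$. By (ii) and Eq.~(\ref{eq:comp}), $R_{el}(s)$ is at most the ratio for the eikonal $2^y\chi(b,s_1)$. For that eikonal, $\st=2F(y)$ and $\st-\se=F(y+1)$, where
\[
F(y)=\int\db\,\big[1-e^{-2^y\chi(b,s_1)}\big]=\int_0^\infty dt\,e^{-t}\,S_{s_1}\!\Big(y\ln2+\ln\frac{\chi(0,s_1)}{t}\Big).
\]
Hence $1/(1-2R_{el})=F(y)/D(y)$, with $D(y)=F(y+1)-F(y)$. By (i), $S_{s_1}$ is the inverse of an increasing concave function, and it vanishes for $u\le0$, so it is convex. Then $F$ is increasing and convex, and $D$ is non-decreasing. For $0\le y\le j$,
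\[
F(y)=F(y-j)+\sum_{i=1}^jD(y-i)\le F(0)+jD(y).
\]
Dividing by $D(y)\ge D(0)$ gives Eq.~(\ref{eq:double}).

Table~\ref{tab} shows both bounds. For Eq.~(\ref{eq:double}) we identify the one-channel ratio with the measured one and take $R_{el}\le0.30$ at 13 TeV, two standard deviations above the TOTEM value. We let the central opacity grow as fast as $s^{0.4}$, the upper end of the mini-jet range, so that $j=\lceil0.4\log_2(s/s_1)\rceil$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$\sqrt s$ (GeV) & $7\times10^3$ & $5.7\times10^4$ & $10^5$ & $5\times10^6$ & $1.22\times10^{19}$\\
\hline
Eq.~(\ref{eq:energy}) & 0.468 & 0.474 & 0.475 & 0.480 & 0.493\\
Eq.~(\ref{eq:double}) & -- & 0.389 & 0.410 & 0.448 & 0.489\\
\hline
\end{tabular}
\caption{Upper bounds on $R_{el}$, rounded upwards.}
\label{tab}
\end{table}

Ref.~\cite{hunt} found from data that the black disk is not reached up to 57 TeV. Under the assumptions of this subsection, $R_{el}$ stays below $0.45$ up to $5000$ TeV, and below $0.49$ up to the Planck energy. A value above the more general ceiling of Eq.~(\ref{eq:energy}) could not be accommodated by changing the parton densities or the monotonic infrared coupling. Given the energy condition, it would require a sizeable real part, an eikonal which is not broad, or a different unitarization, such as that of Ref.~\cite{tt}.

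\end{document}
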